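\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathfrak B}
\newcommand{\m}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sliding forms and versal unfoldings]{Sliding forms and versal unfoldings of singular holomorphic foliations}
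\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a germ of singular holomorphic foliation, of any dimension and codimension, has a versal unfolding if and only if its space of first order unfoldings is finite dimensional, and that every singular foliation on a compact complex manifold has one. Every germ in the plane has a universal unfolding. The base is an analytic germ, and an example in the plane shows that smooth bases do not suffice. The proofs rest on a differential form, obtained by sliding along an auxiliary fibration, which determines the unfolding. As a consequence, C.~Kim's existence theorem for one-parameter unfoldings extends to several parameters, as he conjectured.
\end{abstract}

\maketitle

\section{Introduction}

An unfolding of a singular holomorphic foliation is a foliation of the same codimension on a larger space which restricts to the given one. The basic problem of the theory is to find a versal unfolding, from which all the others are induced. T.~Suwa \cite{Suw1} proved that an unfolding of a codimension one germ is versal if it contains every first order unfolding, and he constructed such unfoldings for a class of germs with multiform first integrals \cite{Suw2}. His criterion does not give existence in general, because first order unfoldings may be obstructed. Existence is known when the singularities are not allowed to change: for regular foliations on compact manifolds \cite{GHS,GN} (see also \cite{GM} for foliations by curves), for equisingular unfoldings of plane germs by J.-F.~Mattei \cite{Mat}, and for equisingular unfoldings on compact surfaces by Mattei and M.~Nicolau \cite{MN}. Recently C.~Kim \cite{Kim3} studied foliations with locally free conormal sheaf on compact manifolds. When his obstruction group vanishes he constructs one-parameter unfoldings. He leaves the case of several parameters as a conjecture, and asks how a Kuranishi family of unfoldings over a singular base should be defined. To our knowledge the existence problem was open even for germs in $(\C^2,0)$. The difficulty is that integrability is a differential equation involving the parameters, to which the approximation theorems of Artin \cite{Art} and Grauert \cite{Gra1} do not apply directly.

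We solve the existence problem for germs and for compact manifolds, in every dimension and codimension. The method comes from Truong Hong Minh's work on a different question, the analytic classification of plane germs \cite{Tru}. He couples a foliation $\FF$ with an auxiliary foliation $\LL$. This makes conjugacies rigid and concentrates the invariants on the tangency curve, where they are read by sliding along $\LL$. He then moves $\LL$ to remove all but a finite jet of these invariants. We carry out the same two steps for unfoldings. The other ingredients are classical: extension from the boundary of a polydisc as in \cite{MM,Lor}, Birkhoff factorization, division with bounds \cite{Gra1,Mal,HM}, and Kuranishi's reduction to finite dimension \cite{Kur}.

\subsection{Preliminaries}
Let $\OO$ be the ring of germs of holomorphic functions at $0\in\C^n$. A germ of \emph{foliation} $\FF$ of codimension $q$, $0<q<n$, is given by a holomorphic $q$-form $\omega$ on a neighborhood $U$ of $0$. Its zero set $\Sigma$ has codimension at least two, and near each point of $U\setminus\Sigma$ the form $\omega$ is a multiple of $df_1\wedge\dots\wedge df_q$ for some submersion $f=(f_1,\dots,f_q)$. We call $f$ a \emph{local first integral}.

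For $q>1$ two notions of unfolding are in use. We treat them together by fixing a \emph{defining system} $\varpi$ of one of the following types.
\begin{itemize}
\item \emph{General type}, as in \cite{MMQ}: $\varpi=\omega$. We put $r=1$ and $[df]=df_1\wedge\dots\wedge df_q$.
\item \emph{Pfaffian type}, as in \cite{Kim3}: $\varpi$ is a column of $q$ holomorphic $1$-forms whose product is $\omega$ up to a unit. We put $r=q$, and $[df]$ is the column of the $df_i$.
\end{itemize}
In both cases $\varpi=\chi[df]$ with $\chi$ an invertible $r\times r$ matrix. The two types coincide for $q=1$. A foliation on a manifold is given by local defining systems of one type, which differ by invertible matrices.

\begin{notation}
Let $(S,0)$ be a germ of complex space, possibly non-reduced, with maximal ideal $\m\subset\OO_S$. An \emph{$S$-function along} an open set $U\subset\C^n$ is a section of $\OO_{\C^n\times S}$ over $U\times\{0\}$. We speak likewise of $S$-forms and $S$-vector fields in the variable $p\in\C^n$, and $d$ is the differential in $p$. An $S$-function is \emph{small} if it vanishes modulo $\m$. Its \emph{truncations} are the holomorphic maps $U\to\OO_S/\m^k$ that it induces.
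\end{notation}

By Krull's intersection theorem an $S$-function is determined by its truncations. In particular the identity theorem holds along connected open sets. If $S\subset(\C^l,0)$ and $X\subset U$ is a Stein compact set, an $S$-function lifts to a holomorphic function near $X\times\{0\}$ in $\C^n\times\C^l$. So we may take Cauchy integrals of $S$-functions.

\begin{lemma}\label{ext}
Let $A\subset U$ be a nowhere dense analytic set and $\varphi$ an $S$-function along $U\setminus A$. If all truncations of $\varphi$ extend holomorphically to $U$, then $\varphi$ extends along $U$. This is always the case if $A$ has codimension at least two.
\end{lemma}
\begin{proof}
Given $p_0\in A$, take a small affine disc centered at $p_0$ whose boundary avoids $A$. The Cauchy integrals of $\varphi$ over the translates of this circle define an $S$-function near $p_0$. It has the same truncations as $\varphi$ outside $A$. The last assertion follows from Hartogs' theorem.
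\end{proof}

\subsection{Unfoldings over an analytic germ}
On a singular base the Poincar\'e lemma can fail \cite{Rei}, so an integrable form need not have first integrals, even at regular points. We therefore define unfoldings by their first integrals, as is done for regular foliations in \cite{GHS,GN}.

\begin{defi}\label{unf}
An \emph{unfolding} $\UU$ of $\FF$ over $S$, along $U$, assigns to each local first integral $f$, defined on an open subset of $U\setminus\Sigma$, a $\C^q$-valued $S$-function $f^\UU$ along the same set, with the following properties.
\begin{enumerate}
\item[(a)] The difference $f^\UU-f$ is small, the assignment commutes with restrictions, and $(\phi\circ f)^\UU=\phi\circ f^\UU$ for every local biholomorphism $\phi$ of $\C^q$.
\item[(b)] Near each point of $U$ there is a system of $S$-forms $\varpi_S$, with $\varpi_S-\varpi$ small, such that outside $\Sigma$ we have $\varpi_S=\chi_S[df^\UU]$ with $\chi_S$ invertible.
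\end{enumerate}
\end{defi}

For a germ $\FF$ we identify unfoldings that agree near $0$. A morphism $\lambda:S'\to S$ induces an unfolding $\lambda^*\UU$ over $S'$. An \emph{isomorphism} is a map $\Phi=\Id+v$, where $v$ is a small $S$-vector field. It acts by $f^{\Phi^*\UU}=f^\UU\circ\Phi$.

If $\FF$ lives on a compact manifold $M$, an unfolding consists of a deformation $\MM\to S$ of $M$ and of sections $f^\UU$ of $\OO_\MM^q$ satisfying (a) and (b). Isomorphisms are then isomorphisms of deformations of $M$ that respect the $f^\UU$.

Unfoldings over the dual numbers $\C[\eps]$ are said to be of \emph{first order}. Their isomorphism classes form the space $T^1(\FF)$.

\begin{lemma}\label{classical}
If $S$ is smooth, an unfolding is the same as a foliation of codimension $q$ on the total space, with a defining system $\Omega$ of the same type that restricts to $\varpi$. In the Pfaffian type, a first order unfolding is the same as an integrable system $\varpi+\eps\eta+h\,d\eps$, up to an invertible matrix.
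\end{lemma}
\begin{proof}
Let $S$ be smooth. Along $U\setminus\Sigma$ the foliation defined by $\Omega$ is regular and transverse to the central fiber. So each $f$ extends uniquely to a first integral $f^\UU$ of $\Omega$, and we take for $\varpi_S$ the relative part of $\Omega$. Conversely, the forms $\chi_S[df^\UU]$, computed with the total differential, do not depend on $f$. They extend across $\Sigma$ by Lemma~\ref{ext}, and this gives $\Omega$.

Over $\C[\eps]$, condition (a) says that $f^\UU=f+\eps\,df(v)$ for a section $v$ of the normal bundle on $U\setminus\Sigma$. This amounts to a holomorphic column $h=\varpi(v)$ on $U$. Condition (b) asks for a holomorphic $\eta$ such that $\eta-L_v\varpi$ is locally a matrix multiple of $\varpi$. The total pull-back of $\varpi$ by $\Id+\eps v$ is $\varpi+\eps L_v\varpi+h\,d\eps$, and it is integrable. Comparing the terms in $d\eps$ of the two integrability equations, we see that the condition on $\eta$ is the integrability of $\varpi+\eps\eta+h\,d\eps$.
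\end{proof}

An unfolding $\UU$ over $K$ is \emph{versal} if it has the following property. Let $\VV$ be an unfolding over $S$, let $S'\subset S$ be a closed subgerm, and let a morphism $\lambda':S'\to K$ and an isomorphism $\lambda'^*\UU\simeq\VV|_{S'}$ be given. Then they extend to a morphism $\lambda:S\to K$ and an isomorphism $\lambda^*\UU\simeq\VV$. Taking $S'=\{0\}$ shows that $\UU$ induces every unfolding. If moreover $\lambda$ is determined by the isomorphism class of $\VV$, then $\UU$ is \emph{universal}.

\subsection{The sliding form of an unfolding}\label{coord}
Choose a constant decomposable $q$-vector $\Xi_b$ with $b=\omega(\Xi_b)\not\equiv0$. Let $\LL$ be the fibration of $\C^n$ by the $q$-planes parallel to $\Xi_b$. It is transverse to $\FF$ outside the tangency hypersurface $\{b=0\}$.

Take linear coordinates $p=(x,y,z)\in\C\times\C\times\C^{n-2}$ in which $b$ is regular in $y$. After multiplying $\omega$ by a unit, $b$ is a Weierstrass polynomial in $y$, of degree $m$. The quotient of $\OO$ by the ideal of coefficients of $\omega$ is finite over $\C\{x,z\}$ and has dimension at most $n-2$. So this ideal contains a nonzero function $D(x,z)$. After a linear change of $(x,z)$ we may take for $D$ a Weierstrass polynomial in $x$, of degree $m'$. We write $D=\omega(\Xi_D)$, where $\Xi_D$ is a holomorphic $q$-vector field. The set $\{b=D=0\}$ contains $\Sigma$ and has codimension at least two.

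Give the coordinates weights that are linearly independent over $\mathbb Q$, with
$$w_y=1,\qquad w_x>m,\qquad w_{z_j}>(m'+1)w_x,$$
and put
$$P_t=\{|p_i|<t^{w_i}\text{ for all }i\},\qquad H_t=\{p\in\overline{P_t}:|y|=t\}.$$
The lightest monomials of $b$ and $D$ are $y^m$ and $x^{m'}$. By Rouch\'e's theorem we can fix $t_0>0$ with the following properties. All the data are holomorphic near $\overline{P_{t_0}}$. For $t\le t_0$ and $p\in\overline{P_t}$, the roots of $b(x,\cdot,z)$ have modulus less than $t/2$, and those of $D(\cdot,z)$ have modulus less than $t^{w_x}/2$.

For a function $\varphi$ defined off $\{b=0\}$ we put
\begin{equation}\label{cauchy}
[\varphi]_+(x,y,z)=\frac1{2\pi i}\oint\frac{\varphi(x,\zeta,z)}{\zeta-y}\,d\zeta,
\end{equation}
where the circle surrounds $y$ and the roots of $b(x,\cdot,z)$. This operation removes the polar part along the tangency hypersurface. It acts on forms and matrices coefficientwise.

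Let $\UU$ be an unfolding along $P_{t_1}$, with $t_1\le t_0$. By transversality there is a unique small $S$-vector field $\delta$ along $P_{t_1}\setminus\{b=0\}$, tangent to $\LL$, such that
$$f^\UU=f(p+\delta)\quad\text{for every local first integral }f.$$
Thus $\delta$ measures how far a point must slide along $\LL$ to reach the corresponding leaf of $\FF$.

\begin{defi}
The \emph{sliding form} of $\UU$ is $\theta(\UU)=[i_\delta\omega]_+$. It is a small $S$-form of degree $q-1$ along $P_{t_1}$.
\end{defi}

The sliding form commutes with base change. Its advantage over $\Omega$ is that it satisfies equations without derivatives, as we shall see in Proposition~\ref{real}.

\subsection{Statement of the main results}
The following theorems hold for both types of defining system.

\begin{theorem}\label{thA}
A germ of foliation $\FF$ in $(\C^n,0)$, of any codimension, has a versal unfolding if and only if $T^1(\FF)$ is finite dimensional. In that case the base $K$ can be chosen so that the Kodaira--Spencer map $T_0K\to T^1(\FF)$ is bijective.
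\end{theorem}

\begin{theorem}\label{thB}
\leavevmode
\begin{enumerate}
\item[(i)] Every germ of foliation in $(\C^2,0)$ has a universal unfolding. The embedding dimension of its base $K$ is at most the Milnor number.
\item[(ii)] There is a germ in $(\C^2,0)$ with two one-parameter unfoldings such that no unfolding with smooth base induces both. For this germ the reduction of $K$ is singular.
\end{enumerate}
\end{theorem}

No assumption is made in (i) on the reduction of singularities, and the singular point may split. By Lemma~\ref{classical}, all integrable $1$-forms, in all dimensions, that restrict on a plane to a given form with an isolated zero come from one finite dimensional family. Part (ii) shows that the existence problem has a negative answer if only smooth bases are admitted.

\begin{theorem}\label{thC}
Every foliation on a compact complex manifold, of any codimension and with arbitrary singularities, has a versal unfolding.
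\end{theorem}

Section~\ref{s2} characterizes the sliding forms. Theorems~\ref{thA} and~\ref{thB} are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} contains the proof of Theorem~\ref{thC} and its corollaries, among them Kim's conjecture (Corollary~\ref{kim}).

\section{Reconstruction of an unfolding from its sliding form}\label{s2}

Let $W_t$ be the Banach algebra of series $\sum a_\alpha p^\alpha$, where $\alpha\in\Z\times\Z\times\N^{n-2}$, with norm $\sum|a_\alpha|t^{w\cdot\alpha}$. Let $W_t^x$ and $W_t^y$ be the subalgebras of series with no negative power of $x$, respectively of $y$, and put $B_t=W_t^x\cap W_t^y$. We use three projections of $W_t$:
\begin{itemize}
\item $[\varphi]_+$ is obtained by deleting the terms with a negative power of $y$;
\item $\langle\varphi\rangle$ is the sum of the terms with a negative power of $x$;
\item $\Pi\varphi\in B_t$ is the sum of the terms with no negative power.
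\end{itemize}
Forms of degree $q-1$ have $\nu=\binom n{q-1}$ coefficients, and we regard them as elements of $\OO^\nu$ or $B_t^\nu$.

\begin{lemma}\label{laurent}
Let $t_1\le t_0$ and let $\varphi$ be holomorphic on $P_{t_1}\setminus\{bD=0\}$. For $t<t_1$, its Laurent series near $H_t\cap\{|x|=t^{w_x}\}$ belongs to $W_t$ and does not depend on $t$. Moreover:
\begin{enumerate}
\item[(i)] the integral \eqref{cauchy} is holomorphic on $P_{t_1}\setminus\{D=0\}$, and its series is $[\varphi]_+$;
\item[(ii)] if $\varphi$ extends to $P_{t_1}\setminus\{D=0\}$, then $\varphi\in W_t^y$;
\item[(iii)] $\varphi$ extends to $P_{t_1}\setminus\{b=0\}$ if and only if $\langle\varphi\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $H_t\cap\{|x|=t^{w_x}\}$ move continuously in the complement of $\{bD=0\}$. Cauchy's formula therefore gives everything except the ``if'' part of (iii). If $\langle\varphi\rangle=0$, the series extends $\varphi$ to a neighborhood of $H_t$. Since $D$ is a Weierstrass polynomial independent of $y$, every irreducible component of $\{D=0\}$ in $P_{t_1}\setminus\{b=0\}$ contains the point $(0,t,0)\in H_t$. By the theorem of Hartogs and Thullen, a function which is holomorphic off a hypersurface, and extends near one point of each component, extends across the whole hypersurface.
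\end{proof}

We shall use analytic maps between Banach spaces, always as germs at $0$ vanishing at $0$. Three remarks apply throughout.

First, if $h(p,u)$ is holomorphic near $H_t\times\{0\}$, Cauchy's estimates show that the substitution $u\mapsto h(p,u(p))$ is analytic on $(W_t)^n$ and on $(W_t^x)^n$.

Second, a small $S$-function $g$ defined near $\overline{P_t}$ lifts to a holomorphic germ $(\C^l,0)\to(B_t,0)$, so it can be substituted into an analytic map $\Psi$. The truncations of $\Psi(g)$ are the finite sums obtained by inserting the truncations of $g$ in the Taylor series of $\Psi$. They do not depend on the lift. An equation such as $\Psi(g)=0$ always refers to all truncations. If an equation is solved by the implicit function theorem, its solution is also unique in each truncation, by induction on the order.

Third, the Taylor coefficients of our maps are built from products of Laurent series and from linear operators that do not depend on $t$. So the truncations of $\Psi(g)$ do not depend on $t$. This lets us treat unfoldings defined on arbitrarily small polydiscs.

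We now compare $\LL$ with a second field of transverse planes. For $e=b$ or $e=D$, and for a $(q-1)$-form $h$, define a vector field $Z_eh$ on $\{e\neq0\}$ by
$$\xi(Z_eh)=\frac{(\xi\wedge h)(\Xi_e)}{e}\quad\text{for every covector }\xi.$$
The operator $eZ_e$ is holomorphic. If $\xi$ annihilates $T\FF$, then $\xi\wedge\omega=0$, so $\xi\wedge i_v\omega=\xi(v)\omega$. Hence $\pi_ev=Z_e(i_v\omega)$ is a projector with kernel $T\FF$. The image of $\pi_b$ is $T\LL$.

For $b(p)\ne0$ and $u\in\C^n$ near $0$, define $\Delta(p,u)\in T\LL$ by $f(p+\Delta(p,u))=f(p+u)$. Writing $\varpi=\chi[df]$, put
$$N(p,u)=i_{\Delta(p,u)-u}\,\omega(p),\qquad \kappa(p,u)=\chi(p+u)\,\chi(p+\Delta(p,u))^{-1}.$$
These functions do not depend on $f$. Indeed, a change of $f$ multiplies $\chi$ on the right by a function of $f$. They are holomorphic near $\{b\neq0\}\times\{0\}$, and
\begin{equation}\label{jets}
\Delta=\pi_bu+O(|u|^2),\qquad N=O(|u|^2),\qquad \kappa=1+\frac{c(u)}b+O(|u|^2).
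\end{equation}
Here $c(u)=d\chi(bu-b\pi_bu)\,\chi^{-1}$ is a matrix of $1$-forms. It is holomorphic outside $\Sigma$, hence everywhere. If $u$ is a small $S$-vector field and $\delta=\Delta(p,u)$, then
\begin{equation}\label{trans}
(\Id+u)^*\varpi=\kappa(p,u)\,(\Id+\delta)^*\varpi .
\end{equation}

For $g\in B_t^\nu$ consider the system
\begin{align}
u+Z_D[N(p,u)]_+&=Z_Dg,\label{sys1}\\
[(1+\psi)\,\kappa(p,u)]_+&=1,\label{sys2}
\end{align}
whose unknowns are a vector $u$ and an $r\times r$ matrix $\psi$ with entries in $W_t^y$. Its differential in $(u,\psi)$ at $0$ is triangular, with the identity on the diagonal. So it has a unique analytic solution $u(g),\psi(g)$. With these values we define an analytic map $E=(E_0,E_1,E_2)$ by
\begin{gather*}
E_0(g)=i_u\omega+[N(p,u)]_+-g,\\
E_1(g)=\langle\Delta(p,u)\rangle,\qquad E_2(g)=\langle(1+\psi)\kappa(p,u)\rangle .
\end{gather*}

\begin{prop}\label{real}
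Let $g$ be a small $S$-form of degree $q-1$ along $P_{t_1}$, with $t_1\le t_0$. Then $g$ is the sliding form of an unfolding along $P_{t_1}$ if and only if $E(g)=0$. This unfolding is unique.
\end{prop}
\begin{proof}
Suppose that $g=\theta(\UU)$. Along $\{D\ne0\}$ there is a unique small $S$-vector field $u$ with $\pi_Du=u$ and $f^\UU=f(p+u)$. Its truncations have entries in $W_t^y$. Along $\{bD\neq0\}$ we have $\delta=\Delta(p,u)$, so $i_\delta\omega=i_u\omega+N(p,u)$. Therefore
$$g=i_u\omega+[N(p,u)]_+ .$$
Applying $Z_D$ gives \eqref{sys1}. Hence $u=u(g)$ and $E_0(g)=0$. It follows that $g$ determines $\UU$ along $\{D\neq0\}$, and then everywhere by the identity theorem. Since $\delta$ is defined along $\{b\neq0\}$, we also have $E_1(g)=0$.

Near the origin, condition (b) of Definition~\ref{unf} gives
$$(\Id+u)^*\varpi=\chi_1\varpi_S\ \text{ along }\{D\neq0\},\qquad(\Id+\delta)^*\varpi=\chi_2\varpi_S\ \text{ along }\{b\neq0\},$$
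with $\chi_1-1$ and $\chi_2-1$ small. By \eqref{trans}, $\kappa=\chi_1\chi_2^{-1}$. Fix a truncation and a small $t$. The algebra $W_t^x$ contains the entries of $\chi_2^{-1}$ and is stable under $[\,\cdot\,]_+$. So we can solve $[(1+\psi')\chi_2^{-1}]_+=1$ order by order, with $\psi'$ having entries in $B_t$. Then $1+\psi=(1+\psi')\chi_1^{-1}$ has entries in $W_t^y$ and solves \eqref{sys2}. The matrix $(1+\psi)\kappa=(1+\psi')\chi_2^{-1}$ has entries in $W_t^x$. Thus $E_2(g)=0$.

Conversely, let $g$ be given. We first show that $u(g)$ and $\psi(g)$ are $S$-functions along the whole of $P_{t_1}\setminus\{D=0\}$. Solve \eqref{sys1} and \eqref{sys2} order by order. By Lemma~\ref{laurent}(i), all truncations of the solution are holomorphic on $P_{t_1}\setminus\{D=0\}$. To prove convergence, take $t<t_1$ and a closed polydisc $X$ in the $(x,z)$-factor of $P_t$ on which $D$ has no zero. Consider the Banach algebra of series $\sum_{j\in\Z}a_j(x,z)y^j$, where the $a_j$ are continuous on $X$ and holomorphic inside, with norm $\sum_j\sup_X|a_j|\,t^j$. The system makes sense in this algebra, and the implicit function theorem gives a solution that is analytic in $g\in B_t^\nu$. Substituting our $g$, we obtain $S$-functions along $\operatorname{int}X\times\{|y|<t\}$. By uniqueness their truncations are the ones found above, so they glue.

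Now assume $E(g)=0$. Put $\delta=\Delta(p,u)$ and $\kappa'=(1+\psi)\kappa(p,u)$ along $\{bD\neq0\}$. Since $E_1(g)=E_2(g)=0$, Lemmas~\ref{laurent}(iii) and~\ref{ext} extend $\delta$ and $\kappa'$ along $\{b\ne0\}$. Define
\begin{align*}
f^\UU&=f(p+u),&\varpi_S&=(1+\psi)(\Id+u)^*\varpi&&\text{along }\{D\neq0\},\\
f^\UU&=f(p+\delta),&\varpi_S&=\kappa'\,(\Id+\delta)^*\varpi&&\text{along }\{b\neq0\}.
\end{align*}
The two lines agree on the overlap, by the definition of $\Delta$ and by \eqref{trans}. In both we have $\varpi_S=\chi_S[df^\UU]$ with $\chi_S-\chi$ small. By Lemma~\ref{ext}, $\varpi_S$ extends along $P_{t_1}$, while $f^\UU$ and $\chi_S$ extend along the domain of $f$. So $\UU$ is an unfolding, and $E_0(g)=0$ says that $\theta(\UU)=g$.
\end{proof}

\begin{coro}\label{depend}
Let $t<t_0$ and let $f$ be a local first integral at a point $p_0\in P_t\setminus\Sigma$. There are a neighborhood $U'$ of $p_0$ and an analytic map $\Psi$, from $B_t^\nu$ to the bounded holomorphic maps $U'\to\C^q$, such that $f^\UU=f+\Psi(\theta(\UU))$ along $U'$ for every unfolding $\UU$ along $P_{t_0}$.
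\end{coro}
\begin{proof}
If $D(p_0)\ne0$, take $\Psi(g)=f(p+u(g))-f$, where $u(g)$ is the solution over a polydisc $X$ as in the preceding proof. Otherwise, take a small disc centered at $p_0$, inside the domain of $f$, whose boundary avoids $\{D=0\}$. Divide the boundary into finitely many arcs, each inside a neighborhood given by the first case. Then apply Cauchy's formula to the translates of the disc.
\end{proof}

\section{Versal unfoldings of germs}\label{s3}

We first describe the effect of an isomorphism, which amounts to moving $\LL$. Let $\VV$ be an unfolding over $S\subset(\C^l,0)$, and take $t$ so small that $\VV$ is defined near $\overline{P_t}$. Lift its vector field $\delta$ to a holomorphic map $\delta(p,s)$ near $H_t\times\{0\}$. For $\Phi=\Id+v$ we have $f^\VV\circ\Phi=f(p+v+\delta(p+v,s))$. Hence $\theta(\Phi^*\VV)=\Theta(v,s)$, where
$$\Theta(v,s)=\big[\,i_{\Delta(p,\,v+\delta(p+v,s))}\,\omega\,\big]_+$$
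is an analytic map $B_t^n\times\C^l\to B_t^\nu$. By \eqref{jets}, its differential in $v$ at the origin is the contraction
$$C:\OO^n\to\OO^\nu,\qquad Cv=i_v\omega .$$
In particular, for $k\geq1$,
\begin{equation}\label{first}
v\equiv0\bmod\m^k\quad\Longrightarrow\quad\theta(\Phi^*\VV)\equiv\theta(\VV)+Cv\bmod\m^{k+1}.
\end{equation}

Let $I\subset\OO^\nu$ be the kernel of the linear part of $E$, and let $J$ be the image of $C$. By Proposition~\ref{real}, first order unfoldings correspond bijectively to the forms $\eps g$ with $g\in I$. By \eqref{first}, $J\subset I$ and
$$T^1(\FF)=I/J.$$
For $q=1$, Lemma~\ref{classical} identifies $I$ with Suwa's ideal $\{h: h\,d\omega\in\omega\wedge\Omega^1\}$.

The linear part of $E$ is not $\OO$-linear. The next lemma replaces it by a map which is. Put
$$F(g)=\big(\Pi(DE_0(g)),\ \Pi(bDE_2(g))\big).$$

\begin{lemma}\label{linear}
There are an $\OO$-linear map $L(g,\alpha,\beta)$ between free modules of finite rank, and a $\C$-linear map $j(g)=(g,\alpha(g),\beta(g))$, continuous on $B_t^\nu$ for each $t\le t_0$, such that the linear part of $F$ is $L\circ j$. Moreover $I=\pr(\ker L)$, where $\pr(g,\alpha,\beta)=g$.
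\end{lemma}
\begin{proof}
The maps $L_0g=D(i_{Z_Dg}\omega-g)$ and $L_1g=c(DZ_Dg)$ are $\OO$-linear, with holomorphic coefficients. For $r\times r$ matrices $\alpha,\beta$ put
$$L(g,\alpha,\beta)=(L_0g,\ L_1g+b\alpha+D\beta).$$

The linear part of $u(g)$ is $Z_Dg$, so that of $DE_0$ is $L_0$. By \eqref{jets}, the linear part of $\kappa(p,u(g))$ is $h=L_1g/(bD)$. Write $h=[h]_++h'+h''$, where $h''$ collects the terms with negative powers of both $x$ and $y$. Then $h'$ has entries in $W_t^x$. By \eqref{sys2}, the linear part of $(1+\psi)\kappa$ is $h'+h''$, so that of $E_2$ is $h''$.

As $D$ does not depend on $y$, multiplication by $D$ commutes with $[\,\cdot\,]_+$. So $D[h]_+=[L_1g/b]_+$ has entries in $B_t$, and $\Pi(bDh')=D\,\Pi(bh')$. Therefore
$$\Pi(bDh'')=L_1g-b\,[L_1g/b]_+-D\,\Pi(bh').$$
This proves the first assertion, with $\alpha(g)=-[L_1g/b]_+$ and $\beta(g)=-\Pi(bh')$. It also shows that $I\subset\pr(\ker L)$.

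Conversely, let $L(g,\alpha,\beta)=0$ and put $u=Z_Dg$. Then $g=i_u\omega$, so the linear part of $E_0$ vanishes at $g$. Next, $\pi_bu=Z_bg$ has poles only on $\{b=0\}$, so the linear part of $E_1$ vanishes at $g$. Finally, $h=-\alpha/D-\beta/b$ has entries in $W_t^y+W_t^x$, so $h''=0$. Hence $g\in I$.
\end{proof}

The following form of the division theorem is classical \cite{Gra1,Mal,HM}. We recall the proof because our weights are prescribed.

\begin{lemma}\label{division}
For every $\OO$-linear map $A:\OO^{n_1}\to\OO^{n_2}$ there is a $\C$-linear map $\sigma:\OO^{n_2}\to\OO^{n_1}$ with $A\sigma A=A$, which sends $B_t^{n_2}$ continuously to $B_t^{n_1}$ for all small $t$.
\end{lemma}
\begin{proof}
Give the basis vectors of $\OO^{n_2}$ weights such that all monomials have distinct weights, and use the corresponding equivalent norm on $B_t^{n_2}$. By Dickson's lemma there are $a_1,\dots,a_k\in\OO^{n_1}$ such that the lightest monomials $\mu_i$ of the $Aa_i$, taken with coefficient $1$, generate the lightest monomials of all elements of $\operatorname{im}A$. Write each series as $g=g_0+\sum g_i\mu_i$, assigning a monomial to the first $\mu_i$ that divides it, and to $g_0$ if there is none. The operator $\Gamma g=\sum g_i(Aa_i-\mu_i)$ has norm $O(t^\epsilon)$ for some $\epsilon>0$. For small $t$ the series $h=\sum_{l\ge0}(-\Gamma)^lg$ converges and does not depend on $t$. We have $g=h_0+\sum h_iAa_i$. If $g\in\operatorname{im}A$, then $h_0\in\operatorname{im}A$ has no monomial divisible by a $\mu_i$, so $h_0=0$. Put $\sigma g=\sum h_ia_i$.
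\end{proof}

Choose such maps $\sigma$ for $L$ and $\tau$ for $C$. Then $\rho=\Id-C\tau$ is a projector of $\OO^\nu$ with kernel $J$. Put
$$R=\operatorname{im}\rho,\qquad V=R\cap I=\rho(I)\simeq T^1(\FF).$$
We say that an unfolding is \emph{normalized} if its sliding form $g$ satisfies $\rho g=g$.

\begin{lemma}\label{normal}
Let $\VV$ be an unfolding over $S$ whose restriction to a closed subgerm $S'$ is normalized. There is an isomorphism $\Phi$, equal to the identity over $S'$, such that $\Phi^*\VV$ is normalized.
\end{lemma}
\begin{proof}
Take $t$ small. In the Banach space $J\cap B_t^\nu$, the kernel of $\rho$, consider the equation
$$C\tau\,\Theta(\tau h,s)=0 .$$
Its differential in $h$ at the origin is $C\tau C\tau$, which is the identity on this space. So it has a holomorphic solution $h(s)$ with $h(0)=0$. The isomorphism $\Phi=\Id+\tau h(s)$ normalizes $\VV$. Over each truncation of $S'$ the equation is also solved by $h=0$. By uniqueness, $h$ vanishes over $S'$.
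\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $\UU$ is versal over $K$, the derivative of $\theta(\UU)$ at $0\in K$ gives a linear surjection $T_0K\to I/J$. So $T^1(\FF)$ is finite dimensional.

Conversely, suppose that $\dim V<\infty$. Then $V\subset B_t^\nu$ for small $t$. Write $F=Lj+F^{(2)}$, where $F^{(2)}$ has order at least two, and put
$$Q(g)=g+\rho\,\pr\,\sigma F^{(2)}(g).$$
This is an analytic self-map of $R\cap B_t^\nu$, tangent to the identity. Let $\gamma$ be the restriction of $Q^{-1}$ to $V$. It is a convergent family of $(q-1)$-forms, and its Taylor series does not depend on $t$. The Laurent coefficients of $E\circ\gamma$ are holomorphic germs on $(V,0)$. Let $K\subset(V,0)$ be defined by the ideal that they generate. By Proposition~\ref{real}, $\gamma|_K$ is the sliding form of an unfolding $\UU$ over $K$, which is normalized.

\begin{lemma}\label{represent}
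For every normalized unfolding $\VV$ over $S$ there is a unique morphism $\lambda:S\to K$ with $\VV=\lambda^*\UU$.
\end{lemma}
\begin{proof}
Let $g=\theta(\VV)$ and take $t$ small. Since $E(g)=0$, we have $F^{(2)}(g)=-Ljg$. Since $g=\rho\,\pr\,jg$, it follows that
$$Q(g)=\rho\,\pr\,(\Id-\sigma L)\,jg.$$
Now $\Id-\sigma L$ takes values in $\ker L$. By Lemma~\ref{linear}, the right-hand side is obtained from $g$ by a continuous linear map $B_t^\nu\to V$. So $\lambda=Q(g)$ is a morphism $S\to(V,0)$, and it is the only one with $g=\gamma\circ\lambda$. The equation $E(\gamma\circ\lambda)=0$ says that $\lambda$ factors through $K$. The unfoldings $\VV$ and $\lambda^*\UU$ have the same sliding form, so they are equal.
\end{proof}

Let $\VV$, $S'$, $\lambda'$ and an isomorphism over $S'$ be given as in the definition of versality. Extend the vector field of this isomorphism to $S$ in any way. After applying the extension we have $\VV|_{S'}=\lambda'^*\UU$, which is normalized. By Lemmas~\ref{normal} and~\ref{represent}, $\Phi^*\VV=\lambda^*\UU$ with $\Phi=\Id$ over $S'$. The uniqueness in Lemma~\ref{represent} gives $\lambda|_{S'}=\lambda'$. So $\UU$ is versal. Finally, Lemma~\ref{represent} over $\C[\eps]$ shows that $T_0K=V$.
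\end{proof}

\section{Universal unfoldings in the plane}\label{s4}

\begin{proof}[Proof of Theorem \ref{thB}(i)]
Here $J$ is the ideal of the two coefficients of $\omega$, and its codimension is the Milnor number. So Theorem~\ref{thA} applies and gives the bound on $T_0K$. By Lemma~\ref{represent}, it remains to show that two normalized unfoldings $\VV$ and $\VV'=\Phi^*\VV$ are equal.

We claim that for every $k\geq1$ we can choose $\Phi=\Id+v$ with $v\equiv0\bmod\m^k$. This is clear for $k=1$. Assume it for some $k$. By \eqref{first},
$$\theta(\VV')-\theta(\VV)\equiv Cv\bmod\m^{k+1}.$$
The left-hand side has coefficients in $R$ and the right-hand side has coefficients in $J$. So both vanish modulo $\m^{k+1}$.

Let $X$ be the $S$-vector field with $i_X(dx\wedge dy)=\varpi_S$, where $\varpi_S$ belongs to $\VV$. The coefficients of $\omega$ are coprime, so $v\equiv\varphi X\bmod\m^{k+1}$ for some $S$-function $\varphi\equiv0\bmod\m^k$. Let $\Psi$ be the flow of $X$ at time $-\varphi$. Since $Xf^\VV=0$ for all $f$, we have $\Psi^*\VV=\VV$. Hence $(\Psi\circ\Phi)^*\VV=\VV'$, and $\Psi\circ\Phi\equiv\Id\bmod\m^{k+1}$. This proves the claim.

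It follows that $\theta(\VV)$ and $\theta(\VV')$ have the same truncations, so $\VV=\VV'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
Put $(\ell_1,\ell_2,\ell_3)=(x,y,x+y)$ and
$$h_1=3\ell_2^2-2\ell_3^2,\qquad h_2=(1+x)\ell_3^2-3\ell_1^2,\qquad h_3=2\ell_1^2-(1+x)\ell_2^2 .$$
The functions $A_i=\ell_i^2h_i$ satisfy $A_1+A_2+A_3=0$. Therefore the form
\begin{equation}\label{example}
\omega=\frac{A_1\,dA_2-A_2\,dA_1}{\ell_1\ell_2\ell_3}=\frac{A_3\,dA_1-A_1\,dA_3}{\ell_1\ell_2\ell_3}
\end{equation}
is holomorphic. The curve $\{\prod\ell_ih_i=0\}$ has nine smooth branches, with the distinct slopes $\infty$, $0$, $-1$, $2\pm\sqrt6$, $-1\pm\sqrt3$, $\pm\sqrt2$. By \eqref{example}, $\omega$ vanishes identically on none of them. Its contraction with the radial vector field is $\ell_1^2\ell_2\ell_3h_1$. So $\omega$ has an isolated zero.

Each of the following two deformations preserves the relation $\sum\ell_i^2h_i=0$. So \eqref{example}, computed with total differentials, defines two unfoldings over $(\C,0)$.
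\begin{itemize}
\item For $\VV_1$, replace $\ell_3$ by $x+y+s$ in all the formulas.
\item For $\VV_2$, keep the $\ell_i$ and add $s\,(-x-2y,\,-x,\,x)$ to $(h_1,h_2,h_3)$.
\end{itemize}

Let $\UU$ be any unfolding with smooth base. Outside the origin, $A_1/A_2$ is locally of the form $\phi\circ f$, where $\phi$ is holomorphic with values in $\mathbb P^1$. The functions $\phi\circ f^\UU$ glue near the punctured central fiber. By Levi's extension theorem they define a meromorphic germ $\tilde A_1/\tilde A_2$ at the origin of the total space, with $\tilde A_1$ and $\tilde A_2$ coprime. Put $\tilde A_3=-\tilde A_1-\tilde A_2$. There is no point of indeterminacy on the punctured central fiber, so we may assume that $\tilde A_i$ restricts to $A_i$.

Write $\tilde A_i=\tilde\ell_i^{\,2}\tilde h_i$ with $\tilde h_i$ squarefree. Near a point of $\{\ell_i=0\}\setminus\{0\}$, choose $f$ vanishing on this line. Then $\tilde A_i$ is a unit times $(f^\UU)^2$, so $\tilde\ell_i$ vanishes at that point. As $\ell_ih_i$ is squarefree, $\tilde\ell_i$ and $\tilde h_i$ restrict to $\ell_i$ and $h_i$ up to units. In particular $\tilde h_i$ remains squarefree after any change to another smooth base. Hence $\tilde\ell_i$ and $\tilde h_i$ are compatible, up to units, with such base changes and with isomorphisms.

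Suppose that $\UU$ induces $\VV_1$. Then the $\tilde\ell_i$ pull back to unit multiples of $x$, $y$ and $x+y+s$, so their differentials at the origin are independent. The $\tilde\ell_i^{\,2}$ thus form a regular sequence, and the relation $\sum\tilde\ell_i^{\,2}\tilde h_i=0$ gives $\tilde h_1\in(\tilde\ell_2^{\,2},\tilde\ell_3^{\,2})$. If $\UU$ also induced $\VV_2$, we would get
$$h_1-s(x+2y)\in\big(y^2,(x+y)^2\big)\subset\C\{x,y,s\}.$$
This is false, because the left-hand side has order one in $(x,y)$.

Both $\VV_1$ and $\VV_2$ are induced from the reduction of $K$, which is therefore singular.
\end{proof}

\begin{rema}
The base can also be non-reduced. Let $\omega$ have linear part $d(xy)$ and no holomorphic first integral. Then $J=(x,y)$, and $I=\OO$ because $d\omega(0)=0$. So $T_0K=\C$. If $K$ were $(\C,0)$, the form $\Omega$ of the universal unfolding would not vanish at the origin, and the Frobenius theorem would give a first integral of $\omega$. Hence $\OO_K=\C[s]/(s^k)$ with $k\ge2$.
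\end{rema}

\section{Compact manifolds and unobstructedness}\label{s5}

We use Kuranishi's theorem in the following form \cite{Kur,Gra2}. A compact complex manifold $M$ has a deformation $\MM\to K_M$, with $K_M\subset(\C^l,0)$, which is versal for deformations over arbitrary germs of complex spaces, in the sense of the extension property defined above.

\begin{proof}[Proof of Theorem \ref{thC}]
Consider pairs $(\beta,\VV)$, where $\beta:S\to K_M$ is a morphism and $\VV$ is an unfolding on $\beta^*\MM$. We will construct a pair over a germ $K$ such that every pair is its pull-back by a unique morphism $S\to K$. This suffices. Indeed, given the data over $S'\subset S$ in the definition of versality, Kuranishi's theorem extends the morphism to $K_M$ and the isomorphism of deformations. The unfolding then becomes a pair over $S$, and its morphism to $K$ extends $\lambda'$ by uniqueness.

At each point of $M$ choose a chart along which $\MM$ is a product, and make the choices of Section~\ref{coord}. At a regular point we may take $b=D=1$. In each chart fix $t'<t<t''<t_0$. Finitely many of the polydiscs $P^i_{t'}$ cover $M$. Put
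$$\BB=\bigoplus_i(B^i_t)^\nu,\qquad\BB'=\bigoplus_i(B^i_{t'})^\nu .$$
The restriction map $\iota:\BB\to\BB'$ is compact. A pair $(\beta,\VV)$ has a sliding form $g_i$ in each chart, and we write $g=(g_i)$.

\begin{lemma}\label{compact}
There is an analytic map $G:\C^l\times\BB'\to\BB$ such that $g=G(\beta,\iota g)$ for every pair.
\end{lemma}
\begin{proof}
Fix $i$, and let $\mathbb T$ be the distinguished boundary of $P^i_{t''}$. It avoids $\{b_i=0\}$, and hence $\Sigma$. A point $p_0\in\mathbb T$ lies in some $P^j_{t'}$. By Corollary~\ref{depend}, the expression of $f^\VV$ near $p_0$ in the chart $j$ is a fixed analytic function of $\iota g$. The change of charts of $\MM$ near $p_0$ lifts to a holomorphic map of $(p,\beta)\in\C^n\times\C^l$. So the expression of $f^\VV$ in the chart $i$, and with it the form $i_{\delta}\omega$ of that chart, is given near $p_0$ by a fixed analytic function of $(\beta,\iota g)$.

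A partition of unity on $\mathbb T$ combines these functions into an analytic map with values in $C(\mathbb T)^\nu$. For every pair its value is the restriction of $i_\delta\omega$ to $\mathbb T$. The Cauchy integral over $\mathbb T$ is a continuous map $C(\mathbb T)^\nu\to(B_t^i)^\nu$, and it sends $i_\delta\omega$ to $\Pi(i_\delta\omega)=g_i$. The composition is the $i$-th component of $G$.
\end{proof}

Since $\iota$ is compact, the differential of $(\beta,g)\mapsto g-G(\beta,\iota g)$ at $0$ is a Fredholm operator. Compose this map with a continuous projection onto the image of its differential. By the implicit function theorem, the zero set of the composition is a manifold germ $Y\subset\C^l\times\BB$, which is a graph over the finite dimensional kernel. By Lemma~\ref{compact}, for each pair over $S$ the element $(\beta,g)$ lies on this graph in every truncation. So it defines a morphism $\lambda:S\to Y$.

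Let $K'\subset Y$ be defined by the equations of $K_M$ and by the Laurent coefficients of $E(g_i)$ in all the charts. Over $K'$, Proposition~\ref{real} gives unfoldings $\UU_i$ along $P^i_t$ with sliding forms $g_i$. Let $K\subset K'$ be defined by the Taylor coefficients, in the variables of the chart $i$, of all differences $f^{\UU_i}-f^{\UU_j}$. Here $f$ runs through the germs of local first integrals at the points of $(P_t^i\cap P_t^j)\setminus\Sigma$. Over $K$ the $\UU_i$ glue to an unfolding $\UU$.

Let $(\beta,\VV)$ be a pair with morphism $\lambda:S\to Y$. By Proposition~\ref{real}, $\lambda$ factors through $K'$, and $\lambda^*\UU_i=\VV$ along $P^i_t$. Hence $\lambda$ factors through $K$, and $\lambda^*\UU=\VV$. It is unique because the pair determines $(\beta,g)$.
\end{proof}

A \emph{formal unfolding} over $(\C^l,0)$ is a compatible sequence of unfoldings over the infinitesimal neighborhoods of the origin.

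\begin{coro}\label{smooth}
Let $\FF$ be a foliation on a compact manifold, or a germ with $\dim T^1(\FF)<\infty$, and let $K$ be the base of a versal unfolding.
\begin{enumerate}
\item[(i)] Every formal unfolding is isomorphic, up to any prescribed order, to a convergent one.
\item[(ii)] The germ $K$ is smooth if and only if every first order unfolding extends to a formal one-parameter unfolding.
\end{enumerate}
\end{coro}
\begin{proof}
Applying versality order by order, we see that a formal unfolding is induced by a formal map to $K$. By Artin's theorem \cite{Art}, a formal solution of the equations of $K$ agrees with a convergent solution up to any prescribed order. This proves (i).

In (ii) the condition is clearly necessary. If it holds, the same argument shows that each $\xi\in T_0K$ is the velocity of a formal arc in $K$. Embed $K$ in $T_0K$. The initial form of a nonzero element of the ideal of $K$ would vanish at every $\xi$, which is impossible. So this ideal is zero.
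\end{proof}

We end with Kim's conjecture. Let $\FF$ be a foliation with locally free conormal sheaf on a compact manifold, so that we are in the Pfaffian type. By Lemma~\ref{classical}, our unfoldings over smooth bases and over $\C[\eps]$ are those of \cite{Kim3}. Kim attaches to $\FF$ a complex of sheaves whose hypercohomology group $\mathbb H^1$ classifies the first order unfoldings. His existence theorem states that if $\mathbb H^2=0$, then every element of $\mathbb H^1$ is the Kodaira--Spencer class of a one-parameter unfolding. The next statement is the conjecture of \cite{Kim3}; see also \cite[Remark 14.2.2]{Kim4}. It is the only place where we use his results.

\begin{coro}\label{kim}
If $\mathbb H^2=0$, there is an unfolding of $\FF$ with smooth base whose Kodaira--Spencer map is an isomorphism onto $\mathbb H^1$.
\end{coro}
\begin{proof}
By Kim's theorem and Corollary~\ref{smooth}(ii), the base $K$ given by Theorem~\ref{thC} is smooth. By versality, the linear map $T_0K\to\mathbb H^1$ is onto. Restrict the unfolding to a submanifold of $K$ whose tangent space is a complement of the kernel.
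\end{proof}

\end{document}
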